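\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\der}{\partial}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\AJ}{\operatorname{AJ}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[Abel--Jacobi maps of hyperelliptic Jacobians]
{Abel--Jacobi maps and regulators\\ of very general hyperelliptic Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

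\begin{abstract}
Algebraic cycles and higher Chow cycles on the Jacobian $J$ of a very general
hyperelliptic curve of genus $g$ are considered, with rational coefficients.
For $g\geq4$ we show that, in every codimension, a homologically trivial cycle
on $J$ has the same Abel--Jacobi invariant as an algebraically trivial cycle.
For $g\geq 3$ we show that the primitive part of the regulator image of
$K_1(J)$ is generated by Collino cycles.

Both statements follow from a calculation of the first cohomology, with
coefficients in the primitive wedge powers of degree at least two, of an
arbitrary variety \'etale over the moduli stack of hyperelliptic curves.
The usual infinitesimal vanishing criterion fails for these families.
We replace it by differential equations attached to the Weierstrass points.
\end{abstract}

\maketitle

\noindent{\it Key words\/}: hyperelliptic Jacobians, normal functions,
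Collino cycles, Kodaira--Spencer maps

\smallskip
\noindent 2020 Mathematics Subject Classification: 14C25 (14C30, 14D07, 14H40, 19E15)

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

The Abel--Jacobi map is the main tool for showing that a homologically trivial
cycle is not algebraically trivial. Ceresa applied it to the cycle $C-C^-$ on the
Jacobian of a very general curve of genus at least three, \cite{Ce}. Hain showed
that the normal function of this cycle essentially generates all normal
functions on the moduli space of curves with a level structure, \cite{H1}.
Nori proved that a very general abelian threefold has Griffiths group of
infinite rank, \cite{N1}, while for a very general abelian variety of dimension
at least four the Abel--Jacobi map on the Griffiths group is torsion,
\cite{N2}. Keast and Kerr asked which subvarieties of the moduli space of
abelian varieties carry non-torsion normal functions of level greater than one
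after an \'etale base change, and proved vanishing theorems for locally
symmetric subvarieties, \cite[Section 1]{KK}.

In this paper we answer this question for the hyperelliptic locus and for all
variations that occur in the cohomology of the Jacobian. We also answer its
analog for higher Chow groups.

\smallskip

The Ceresa cycle of a hyperelliptic curve is algebraically trivial. Its role is
taken by the Collino cycles in $\CH^g(J,1)$, which are attached to pairs of
Weierstrass points. Collino proved that their primitive regulators are
nontrivial, \cite{C}. Colombo computed the monodromy of these regulators,
\cite{Co}, and Luo and Watanabe showed that the resulting cohomology classes
span a space of dimension $2g+1$, \cite{LW}. These are lower bounds. An upper
bound has to take into account cycles defined over arbitrary ramified covers of
the moduli space.

Let $\cP^r\subset\wedge^rH^1(C,\Q)$ be the primitive cohomology, and let $U$ be
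any connected variety \'etale over the moduli stack of hyperelliptic curves of
genus $g$. Our first result, Theorem \ref{thm H1}, says that
\[
H^1(U,\cP^r)=0\quad (g\geq4,\ 3\leq r\leq g),
\qquad
\dim H^1(U,\cP^2)\leq 2g+1\quad (g\geq3).
\]

From this we obtain Theorem \ref{thm AJ}, which describes the Abel--Jacobi maps
of a very general hyperelliptic Jacobian. For $g\geq4$, they detect no
non-torsion element of the Griffiths group in any codimension. On higher Chow
groups they detect, apart from Tate components, only the Collino cycles. In
particular, the real regulator on $\CH^2(J,1)$ is not surjective for $g\geq3$.
It is surjective for general abelian surfaces, \cite{CL}. Both bounds on the
genus are sharp. Our results concern the images of the Abel--Jacobi maps and say
nothing about their kernels, which can be large, see \cite{CF}.

\smallskip

Vanishing theorems of this type are usually proved by showing that the Koszul
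complex of the Kodaira--Spencer maps is exact in a suitable range,
\cite{G,N2,KK}. Then every local horizontal section of the family of
intermediate Jacobians is flat. On the hyperelliptic locus this is false.
Belkale, Mukhin, and Varchenko found that the Kodaira--Spencer maps have a common
kernel of rank $g-2$ in the $(1,2)$-part of $\cP^3$,
\cite[Section 9 and Appendix A]{BMV}. Every holomorphic section of that kernel
is a horizontal section of the family of intermediate Jacobians.

We therefore use the Gauss--Manin connection itself, and not only its associated
graded. We realize the Hodge pieces of $\wedge^rH^1(C)$ as spaces of alternating
polynomials. Up to the common kernel, a Koszul class is then controlled by one
polynomial in an auxiliary variable $t$, Proposition \ref{prop koszul}. If the
class comes from a closed form, the values of this polynomial at the Weierstrass
points satisfy a system of differential equations, Proposition \ref{prop eq}.
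For even $r$ the solutions are constants, and this gives the bound $2g+1$. For
odd $r$ the system leads to the Knizhnik--Zamolodchikov (KZ) equations for
hyperelliptic periods, which have no nonzero algebraic solutions.

\begin{rem}
The use of complex conjugation to restrict attention to the upper half of the
Hodge filtration is taken from \cite{N2}. Algebraicity of the derivative of a
normal function is combined with a local analysis, for a different problem, in
\cite{V}.
\end{rem}

\subsection*{Plan of the paper}
Section \ref{sec 2} contains the statements and the deduction of Theorem
\ref{thm AJ} from Theorem \ref{thm H1}. In Section \ref{sec 3} we write the
Gauss--Manin connection in terms of polynomials. The Koszul complex is studied in
Section \ref{sec 4}, and the differential equations are derived in Section
\ref{sec 5}. Section \ref{sec 6} completes the proof of Theorem \ref{thm H1}.

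\section{Cycles on hyperelliptic Jacobians}\label{sec 2}

\subsection{Families and their primitive cohomology}

All varieties are complex, Chow groups have rational coefficients, and $g\geq3$.
The letter $U$ denotes a smooth connected variety with a family of hyperelliptic
curves of genus $g$ whose classifying map to the moduli stack is \'etale. The
map is not assumed to be finite.

Let $H$ be the local system of the groups $H^1(C,\Q)$, and let
$\omega\in\wedge^2H$ be the polarization. For $0\leq r\leq g$, we have the
Lefschetz decomposition
\begin{equation}\label{lef}
\wedge^rH=\cP^r\oplus(\omega\wedge\cP^{r-2})\oplus(\omega^2\wedge\cP^{r-4})\oplus\cdots .
\end{equation}
The image of $\pi_1(U)$ has finite index in the hyperelliptic mapping class
group. Hence the monodromy of $H$ is Zariski dense in $\mathrm{Sp}_{2g}$,
\cite{AC}, and $H^0(U,\cP^r)=0$ for $r\geq1$.

To {\it shrink} $U$ means to replace it by a connected affine variety $U'$ with
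an \'etale map $U'\to U$. The map $H^1(U,\cP^r)\to H^1(U',\cP^r)$ is injective,
since the image of $\pi_1(U')$ has finite index in $\pi_1(U)$.

\subsection{Hodge filtration}\label{sec hodge}

Let $\mathcal J\to U$ be the family of Jacobians. The space $H^1(U,\wedge^rH)$ is
the $2^r$-eigenspace of multiplication by $2$ in $H^{r+1}(\mathcal J,\Q)$. Thus it
carries a mixed Hodge structure with weights at least $r+1$, compatible with
\eqref{lef} up to Tate twists. The bound on the weights gives
\begin{equation}\label{half}
H^1(U,\cP^r)\otimes\C=F^{a+1}+\overline{F^{a+1}},\qquad a=\lfloor r/2\rfloor .
\end{equation}

Let $(\cH,\nabla,F)$ be the algebraic de Rham bundle of $H$. If $U$ is affine,
then for any $a$ a class in $F^{a+1}H^1(U,\wedge^rH)$ is represented by a
$\nabla$-closed algebraic form
\begin{equation}\label{alpha}
\alpha\in\Gamma\big(U,\Omega^1_U\otimes F^a\wedge^r\cH\big).
\end{equation}
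Indeed, the class comes from the hypercohomology of the algebraic complex
$\Omega_{\mathcal J}^{\geq a+1}$. The filtration of \cite{KO} identifies the
$2^r$-eigenspace of this hypercohomology with the cohomology of the complex
$\Gamma(U,\Omega^\bullet_U\otimes F^{a+1-\bullet}\wedge^r\cH)$.

\subsection{Normal functions}\label{sec nf}

For a Jacobian $J$, consider the Abel--Jacobi map
\[
\CH^p(J,m)_{\rm hom}\to\Ext^1_{\rm MHS}\big(\Q,H^{k}(J,\Q(p))\big),\qquad k=2p-m-1 .
\]
For $m=0$ this is the map of Griffiths. For $m\geq1$ all classes are homologically
trivial, and this is the regulator. The Lefschetz decomposition splits the map
into components
\[
\AJ^{p,m}_r:\CH^p(J,m)_{\rm hom}\to\Ext^1_{\rm MHS}\big(\Q,\cP^r(\ell)\big),
\qquad \ell=\frac{r+m+1}2,
\]
where $0\leq r\leq\min(k,2g-k)$ and $r\equiv k \pmod 2$. On an abelian variety the
Lefschetz isomorphisms, their inverses, and the primitive projectors are
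algebraic, \cite{L}. Hence the image of $\AJ_r^{p,m}$ is the same for all $p$ for
which this component occurs.

A fiberwise homologically trivial class in $\CH^p(\mathcal J,m)$ defines an
admissible normal function with values in $\cP^r(\ell)$. The normal function has
a class in $H^1(U,\cP^r)$, which is a Hodge class of type $(\ell,\ell)$. If
$H^0(U,\cP^r)=0$, then a normal function with zero class is torsion. For these
standard facts see \cite{S} and \cite[Appendix A]{H2}.

\subsection{Collino cycles}

Let $q_1,q_2$ be distinct Weierstrass points of $C$, and let $\varphi$ be a
function with divisor $2q_1-2q_2$. The curves $C-q_1$ and $C-q_2$ in $J$, both
equipped with $\varphi$, form the Collino cycle in $\CH^g(J,1)$, \cite{C}. After
shrinking $U$, all Collino cycles are defined over $U$. Their normal functions
give Hodge classes of type $(2,2)$ in $H^1(U,\cP^2)$, called the Collino classes.

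\begin{thm}[{\cite[Theorem 2]{LW}}]\label{thm LW}
The Collino classes span a space of dimension $2g+1$.
\end{thm}

In \cite{LW} this is stated for the hyperelliptic mapping class group of level
two. Shrinking does not change the dimension.

\subsection{Main results}

\begin{thm}\label{thm H1}\leavevmode
\begin{enumerate}
\item[(i)] If $g\geq4$ and $3\leq r\leq g$, then $H^1(U,\cP^r)=0$.
\item[(ii)] If $g\geq3$, then $H^1(U,\cP^2)$ is of type $(2,2)$ and has dimension at
most $2g+1$. If the Collino cycles are defined over $U$, their classes span it.
\item[(iii)] If $g\geq 3$, then $F^2H^1(U,\cP^1)=0$.
\end{enumerate}
\end{thm}

The proof occupies Sections \ref{sec 3}--\ref{sec 6}. Applying the theorem to
finite \'etale covers of the moduli stack we get the following statement.

\begin{cor}
Let $\Gamma$ be any subgroup of finite index in the hyperelliptic mapping class
group of genus $g\geq4$. Then $H^1(\Gamma,\cP^r)=0$ for $3\leq r\leq g$. If
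$\Gamma$ fixes all Weierstrass points, then $\dim H^1(\Gamma,\cP^2)=2g+1$. \qed
\end{cor}

We call a curve very general if it lies outside a suitable countable union of
proper analytic subvarieties of the hyperelliptic moduli space.

\begin{thm}\label{thm AJ}
Let $J$ be the Jacobian of a very general hyperelliptic curve of genus $g\geq3$.
\begin{enumerate}
\item[(i)] If $g\geq4$ and $r\geq3$, then $\AJ_r^{p,m}=0$ for all $p,m$.
\item[(ii)] We have $\AJ_2^{p,m}=0$ for $m\ne1$. The image of $\AJ_2^{p,1}$ is spanned
by the primitive regulators of the Collino cycles and has dimension $2g+1$ over $\Q$.
\item[(iii)] We have $\AJ_1^{p,m}=0$ for $m\ne0$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that three branch points are $0,1,\infty$ and the others are
algebraically independent over $\Q$. A cycle on $J$ is defined over a finitely
generated field. So it spreads out over a variety that is smooth over the moduli
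stack. Cutting this variety down, we extend the cycle over some $U$ which has $J$
as a fiber and over which the Collino cycles are defined.

Consider the class of the normal function in $H^1(U,\cP^r)$. It has type
$(\ell,\ell)$ with $2\ell=r+m+1$. By Theorem \ref{thm H1}, it is zero in all cases
where vanishing is claimed. For $r=2$, $m=1$ it is a rational combination of
Collino classes. By Section \ref{sec nf}, the same holds for the normal function,
and hence for its value at $J$. Finally, there are countably many nonzero rational
combinations of the Collino normal functions, and none of them vanishes at a very
general point. Theorem \ref{thm LW} gives the dimension.
\end{proof}

\begin{cor}
Let $J$ be as in Theorem \ref{thm AJ}. If $g\geq4$, then every class in
$\CH^p(J)_{\rm hom}$ has the same Abel--Jacobi invariant as an algebraically
trivial class. If $g\geq3$, then the real regulator
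$\CH^2(J,1)\otimes\R\to H^{1,1}(J,\R(1))$ has rank at most $2g+2<g^2$.
\end{cor}

\begin{proof}
For $m=0$ only the component $r=1$ survives. The classes $\Theta^{p-1}\cdot D$,
where $\Theta$ is the theta divisor and $D\in\operatorname{Pic}^0(J)\otimes\Q$, fill
this component. For $(p,m)=(2,1)$, the components $r=0$ and $r=2$ contribute at
most $1$ and $2g+1$ to the real rank.
\end{proof}

\begin{rem}
Part (ii) of Theorem \ref{thm AJ} fails for $g=2$, where the regulator image has
infinite rank, \cite{C}. Part (i) fails for $g=3$. Indeed, the Ceresa normal
function has maximal rank, \cite{H3}. So there is a nonempty open set in the moduli
space of abelian threefolds in which it is not torsion along any analytic subvariety of
positive dimension. Some Hecke translate of the hyperelliptic locus meets this set.
\end{rem}

\section{Gauss--Manin connection on wedge powers}\label{sec 3}

\subsection{Coordinates}

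Choose a Weierstrass point and put it at infinity. After shrinking $U$, the curves
have equations
\[
w^2=\Psi(x),\qquad \Psi(x)=\prod_{i=1}^{2g+1}(x-z_i).
\]
We shrink $U$ so that such a model exists for each of the $2g+2$ choices. The
substitutions $x\mapsto\lambda^2x+\mu$, $w\mapsto\lambda^{2g+1}w$ extend the model
to $\tilde U=U\times\C^\times\times\C$. Then $z_1,\dots,z_{2g+1}$ are \'etale
coordinates on $\tilde U$. We write $\der_i=\der/\der z_i$. All objects on $U$ are
pulled back to $\tilde U$, where they are invariant under translation and scaling.

We identify $E=F^1\cH$ with the bundle of polynomials $p(x)$ of degree at most
$g-1$ by $p\mapsto p\,dx/w$. Let $\xi(t)\in E^*$ be evaluation at $t$. Put
$\xi_i=\xi(z_i)$, and let $\xi_\infty\in E^*$ be the coefficient of $x^{g-1}$. Let
\[
\fa=\operatorname{span}\{\xi(t)^2\mid t\in\C\}\subset\operatorname{Sym}^2E^* .
\]
This bundle has rank $2g-1$ and contains $\xi_\infty^2$ and $\xi(t)\xi'(t)$. The
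bundle $\fa$ and the $2g+2$ lines $\cO\xi_i$ are defined on $U$ and do not depend
on the model.

\subsection{Variational formulas}

Locally on $U$ in the analytic topology, let $L\subset\cH$ be the flat Lagrangian
subbundle of classes with zero $a$-periods. Then $\cH=E\oplus L$, the polarization
identifies $L$ with $E^*$, and
\[
\nabla=d+\theta .
\]
Here $d$ is a connection on $E$ together with the dual connection on $E^*$, and
$\theta:E\to E^*\otimes\Omega^1$ is the Kodaira--Spencer map. The map $\theta$ is
algebraic, while $d$ depends on $L$. We write $d_i$ for $d_{\der_i}$. The next
lemma is a form of Rauch's formulas, \cite{R}; for the formula for $\theta$ see also
\cite[Appendix A]{BMV}.

\begin{lem}\label{lem rauch}
There are polynomials $q_i(x)$ of degree at most $g$ with $q_i(z_i)=1$ such that
$d_i=\der_i-D_i$ on $E$, where
\begin{equation}\label{Di}
(D_ip)(x)=\frac{p(z_i)q_i(x)-p(x)}{2(x-z_i)} .
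\end{equation}
For constant $t$, and after rescaling the polarization by a constant, we have
\begin{equation}\label{dxi}
d_i\,\xi(t)=\frac{q_i(t)\xi_i-\xi(t)}{2(t-z_i)},
\qquad
\theta(\der_i)=\frac{\xi_i^2}{\Psi'(z_i)} .
\end{equation}
\end{lem}

\begin{proof}
Add a holomorphic form to $dx/(2(x-z_i)w)$ so that its class lies in $L$. Write the
result as $\eta_i=q_i\,dx/(2(x-z_i)w)$. Then
\[
\der_i\Big(p\frac{dx}w\Big)=\Big(\der_ip+\frac p{2(x-z_i)}\Big)\frac{dx}w
=(\der_ip-D_ip)\frac{dx}w+p(z_i)\eta_i .
\]
This gives \eqref{Di}, and the first formula in \eqref{dxi} is its dual. The only
pole of $\eta_i$ is a double pole over $z_i$. The residue formula, in the parameter
$\sqrt{x-z_i}$, shows that the pairing of $\eta_i$ with $p\,dx/w$ is
$p(z_i)/\Psi'(z_i)$ times a universal nonzero constant.
\end{proof}

Thus $\theta$ is an isomorphism $T_U\to\fa$. Lagrange interpolation and the
coefficient of $t^{g-1}$ in \eqref{dxi} give
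\begin{equation}\label{infty}
\theta(X_\infty)=\xi_\infty^2\quad\text{for}\quad X_\infty=\sum_iz_i^2\der_i,
\qquad\qquad d_i\,\xi_\infty\in\cO\xi_i .
\end{equation}

\begin{lem}\label{lem weier}
Let $i,j\in\{1,\dots,2g+1,\infty\}$ be distinct, and let $X$ be a vector field with
$\theta(X)\in\cO\xi_j^2$. Then $d_X\xi_i\in\cO\xi_i+\cO\xi_j$ and $d_X(\xi_j^2)\in\fa$.
\end{lem}

\begin{proof}
At a given point, the statement depends only on the lines $\cO\xi_i$, $\cO\xi_j$
and on the image of $X$ in $T_U$. So we may use a model in which both points are
finite, and take $X=\der_j$. The first claim is \eqref{dxi} with $t=z_i$. The same
formula shows that $d_j\xi_j$ is a combination of $\xi(z_j)$ and $\xi'(z_j)$, which
gives the second claim.
\end{proof}

\subsection{Alternating polynomials}

Let $W_{a,b}=\wedge^aE\otimes\wedge^bE$. Its elements are polynomials
$F(x_1,\dots,x_a;y_1,\dots,y_b)$ that are alternating in each of the two groups and
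have degree at most $g-1$ in each variable. The letters $u,v$ denote variables from
either group. We write $\Delta$ for the Vandermonde product of all variables of the
space under consideration.

For $\xi\in E^*$, let $e(\xi)$ and $f(\xi)$ be contraction with $\xi$ in the first
and the second factor. The operators $e$ anticommute among themselves, so do the
operators $f$, and every $e$ commutes with every $f$. Put $N(\xi)=e(\xi)f(\xi)$. For
$\xi=\xi(t)$ we write $e(t),f(t),N(t)$, and for $\xi=\xi_i$ we write $e_i,f_i,N_i$.
Thus
\[
N(t)F=F(t,x_2,\dots,x_a;\,t,y_2,\dots,y_b).
\]

For $0\leq a\leq r\leq g$, we have
\begin{equation}\label{model}
\gr_F^a\wedge^r\cH=\wedge^aE\otimes\wedge^{r-a}E^*\cong W_{a,b}\otimes\det E^*,
\qquad b=g-r+a .
\end{equation}
Exterior multiplication by $\xi$ on $\wedge E^*$ becomes $f(\xi)$. We choose the
signs of these isomorphisms so that $\xi^2\in\fa$ acts as $N(\xi)$. On $\tilde U$ we
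trivialize $\det E$ by $1\wedge x\wedge\dots\wedge x^{g-1}$ and omit the factor
$\det E^*$ from the notation. The connection $d$ is always the one on \eqref{model}.

\begin{lem}\label{lem key}
Let $F=\Delta A$ be a section of \eqref{model}, where $A$ is a polynomial. Then for
every variable $u$ and every $i=1,\dots,2g+1$,
\[
(d_iF)\big|_{u=z_i}=\Big(\Delta\,\big(\der_iA+\tfrac12\der_uA\big)\Big)\Big|_{u=z_i}.
\]
\end{lem}

\begin{proof}
We have $d_iF=\der_iF-\sum_vD_i^{(v)}F+(\operatorname{tr}D_i)F$, where $D_i^{(v)}$ acts in
the variable $v$. In the basis $(x-z_i)^k$ we find $\operatorname{tr}D_i=q_i'(z_i)/2$.
Put $u=z_i$. Then $D_i^{(u)}F=(q_i'(z_i)F-\der_uF)/2$. For $v\ne u$ we have
$D_i^{(v)}F=-F/(2(v-z_i))$, because $F$ vanishes at $u=v$. Hence
\[
d_iF=\der_iF+\frac12\der_uF-\frac12\sum_{v\ne u}\frac F{u-v}\qquad\text{at}\quad u=z_i .
\]
It remains to use $\der_u\Delta=\Delta\sum_{v\ne u}(u-v)^{-1}$.
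\end{proof}

Below, translations and degrees refer to the $z_i$ and the polynomial variables together.

\begin{lem}\label{lem deg}
Suppose that a section $\Delta A$ of \eqref{model} is pulled back from $U$, and let
$n=a+b$. Then $A$ is translation invariant and homogeneous of degree $-(g-n)^2/2$.
Moreover, $\xi_\infty$ is the product of a section pulled back from $U$ and a
translation invariant function of degree $1/2$.
\end{lem}

\begin{proof}
The form $dx/w$ has degree $\frac12-g$, and the chosen generator of $\det E$ has
degree $\binom g2+g(\frac12-g)$. Both are translation invariant. Hence
$\deg A=\binom g2-\binom n2+(n-g)(g-\frac12)=-(g-n)^2/2$. If $p\,dx/w$ is
invariant, then $p$ has degree $g-\frac12$, and $\xi_\infty(p)$ is translation
invariant of degree $\frac12$.
\end{proof}

\section{Koszul complex of the Kodaira--Spencer maps}\label{sec 4}

In this section we work in one fiber. We assume that $1\leq a,b\leq g$ and put $n=a+b$.

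\subsection{Common kernel}

Define subspaces of $W_{a,b}$,
\[
K=\bigcap_t\ker N(t),\qquad I(t)=\ker e(t)\cap\ker f(t).
\]
The space $I(t)$ consists of the elements divisible by $\prod_u(u-t)$. It contains
the image of $N(t)$.

\begin{lem}\label{lem K}
The space $K$ consists of the products $\Delta A$, where $A$ is symmetric in each
group and has degree at most $g-n$ in each variable. In particular, $K=0$ for $n>g$,
$K=\C\Delta$ for $n=g$, and $\dim K=(a+1)(b+1)=ab+g$ for $n=g-1$.
\end{lem}

\begin{proof}
An element lies in $K$ if and only if it vanishes at $x_1=y_1$. By alternation, this
means divisibility by $\Delta$, which has degree $n-1$ in each variable.
\end{proof}

This description is familiar from the zero modes of the quantum Hall ferromagnet,
\cite{MFB}. For $r=2,3$ the kernels were computed in another way in \cite{BMV}.

Let $n=g-1$, so that $A$ has degree at most one in each variable. Define
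\[
\delta A=\frac{A-A|_{x_1\leftrightarrow y_1}}{x_1-y_1} .
\]
This polynomial does not involve $x_1,y_1$. For any $s$ we have
\begin{equation}\label{delta}
\delta A=(\der_{x_1}A)|_{y_1=s}-(\der_{y_1}A)|_{x_1=s} .
\end{equation}

\begin{lem}\label{lem omega}
Under \eqref{model}, for $r=2a$ we have $K=\C\,\omega^a$. For $r=2a+1$, the elements
$\Delta A\in K$ with $\delta A=0$ form the $g$-dimensional space $\omega^a\wedge E^*$.
\end{lem}

\begin{proof}
Here $n=g$ and $n=g-1$, respectively. In both cases we consider the polynomials that
are alternating in all $n$ variables. They form the only $\mathrm{GL}(E)$-submodule of
$\wedge^aE\otimes\wedge^bE$ isomorphic to $\wedge^nE$. The image of $\omega$ in
$E\otimes E^*$ is invariant, so $\C\,\omega^a$ and $\omega^a\wedge E^*$, respectively, are
isomorphic to $\wedge^nE\otimes\det E^*$.
\end{proof}

\subsection{Cocycles}

We identify a linear map $\gamma:\fa\to W_{a,b}$ with the polynomial
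$\gamma(t)=\gamma(\xi(t)^2)$ of degree at most $2g-2$. It is a {\it cocycle} if
\[
S(s,t):=N(s)\gamma(t)
\]
is symmetric in $s,t$. It is a {\it coboundary} if $\gamma(t)=N(t)G$ with
$G\in W_{a+1,b+1}$. Put
\[
R_\gamma(t)=N(t)\gamma(t)\in W_{a-1,b-1} .
\]
This polynomial vanishes if $\gamma$ is a coboundary or takes values in $K$. Its
coefficient of $t^{4g-4}$ is $N_\infty\gamma(\xi_\infty^2)$.

\begin{prop}\label{prop koszul}
Let $n\geq g-1$ and $n\geq3$, and let $\gamma$ be a cocycle.
\begin{enumerate}
\item[(i)] We have
$R_\gamma(t)=\Delta\,\prod_u(u-t)^2\,\bar R_\gamma(t)$,
where the polynomial $\bar R_\gamma$ is symmetric in each group, has degree at most
$g-n$ in each of the $n-2$ variables $u$, and has degree at most $4g-2n$ in $t$.
\item[(ii)] If $R_\gamma=0$, then $\gamma$ is the sum of a coboundary and a cocycle with
values in $K$.
\end{enumerate}
In particular, for $n>g$ every cocycle is a coboundary.
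\end{prop}

\begin{proof}
The polynomial $S(s,t)$ is divisible by $\prod_u(u-s)$, and by symmetry also by
$\prod_u(u-t)$. So $R_\gamma(t)=S(t,t)$ is divisible by $\prod_u(u-t)^2$. It is also
divisible by $\Delta$, since $N(s)R_\gamma(t)=N(t)^2\gamma(s)=0$. Counting degrees
proves (i).

Assume that $R_\gamma=0$. We prove (ii) in three steps.

\smallskip
{\it Claim 1. We have $\gamma(t)\in K+I(t)$ for every $t\in\mathbb P^1$.}

By $\mathrm{SL}_2$-equivariance we may take $t$ finite. The element $e(t)\gamma(t)$ is
killed by $e(t)$ and $f(t)$. It is killed by every $N(s)$, because
$e(t)N(s)\gamma(t)=e(t)N(t)\gamma(s)=0$. The same holds for $f(t)\gamma(t)$. Therefore
\[
\gamma(t)|_{x_1=t}=\Delta|_{x_1=t}\cdot P,\qquad
\gamma(t)|_{y_1=t}=\Delta|_{y_1=t}\cdot Q,
\]
where $P,Q$ are symmetric in each group of their variables and have degree at most
$g-n$ in each variable. For $n>g$ they are zero, and the claim follows.

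The symmetric polynomial $S$ vanishes on the diagonal, so it is divisible by
$(s-t)^2$. Thus $(\der_{x_1}+\der_{y_1})\gamma(t)=0$ at $x_1=y_1=t$. On this locus
$\Delta=0$ and $\der_{x_1}\Delta=-\der_{y_1}\Delta\ne0$. Hence
\begin{equation}\label{PQ}
P|_{y_1=t}=Q|_{x_1=t}.
\end{equation}
We need $\Delta A\in K$ with $A|_{x_1=t}=P$ and $A|_{y_1=t}=Q$. For $n=g$, take the
constant $A=P=Q$. For $n=g-1$, expand $A$ in the products
$\sigma_k(x-t)\sigma_l(y-t)$ of elementary symmetric polynomials, $0\leq k\leq a$,
$0\leq l\leq b$. The first condition prescribes the coefficients with $k<a$, and the
second those with $l<b$. They agree on the overlap by \eqref{PQ}. So $A$ exists,
and $\gamma(t)-\Delta A\in I(t)$.

\smallskip
{\it Claim 2. After subtracting a cocycle with values in $K$, we have
$\gamma(t)\in I(t)$ for all $t$.}

The spaces $K\cap I(t)$ form a bundle $K\cap I$ on $\mathbb P^1$. It is zero for
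$n\geq g$. For $n=g-1$ it is spanned by $\Delta\prod_u(u-t)$ and is isomorphic to
$\cO(1-g)$. By Claim 1, $\gamma$ defines a section of $(K/K\cap I)\otimes\cO(2g-2)$.
Since $H^1(\mathbb P^1,\cO(g-1))=0$, this section lifts to a $K$-valued polynomial of
degree at most $2g-2$. Any such polynomial is a cocycle.

\smallskip
{\it Claim 3. A cocycle with $\gamma(t)\in I(t)$ for all $t$ is a coboundary.}

Choose distinct $t_1,\dots,t_g$, and let $p_1,\dots,p_g$ be the basis of $E$ dual to
$\xi(t_1),\dots,\xi(t_g)$. Let $M_j$ be exterior multiplication by $p_j$ in both
factors. Then $M_j$ commutes with $N(t_i)$ for $i\ne j$, and $N(t_j)M_j$ is the
identity on $I(t_j)$. Suppose that $\gamma(t_i)=0$ for all $i<j$. Then
$N(t_i)\gamma(t_j)=0$ for $i<j$. So $\gamma(t)-N(t)M_j\gamma(t_j)$ vanishes at
$t_1,\dots,t_j$, and it still lies in $I(t)$. By induction we may assume that
$\gamma$ vanishes at $t_1,\dots,t_g$. Now $\gamma(t)$ is divisible by
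$\prod_j(t-t_j)\prod_u(u-t)$, which has degree $g+n>2g-2$ in $t$. Hence $\gamma=0$.
\end{proof}

\section{Differential equations at the Weierstrass points}\label{sec 5}

\subsection{Leading term of a closed form}

Let $\alpha$ be a closed algebraic form as in \eqref{alpha}, with $1\leq a\leq r$. Its
{\it leading term} $\gamma$ is its image in $\Omega^1_U\otimes\gr^a_F\wedge^r\cH$. We
write $\gamma_X$ for the value on a vector field $X$, and $\gamma_i$ for
$\gamma_{\der_i}$. Using $\theta:T_U\cong\fa$, we view $\gamma$ as a map $\fa\to W_{a,b}$.
Here
\[
n=a+b=g+2a-r .
\]
The part of the equation $(d+\theta)\alpha=0$ of Hodge degree $a-1$ says that $\gamma$ is a
cocycle. In particular,
\begin{equation}\label{closed0}
\fa\cdot\gamma_X\subset\im\theta(X).
\end{equation}
The part of Hodge degree $a$ gives
\begin{equation}\label{closed1}
d_X\gamma_Y-d_Y\gamma_X-\gamma_{[X,Y]}\in\im\theta(X)+\im\theta(Y).
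\end{equation}

If $G$ is an algebraic section of $F^{a+1}\wedge^r\cH$, then replacing $\alpha$ by
$\alpha-\nabla G$ changes $\gamma$ by a coboundary, and every algebraic family of
coboundaries arises in this way after shrinking $U$. The statements of Section
\ref{sec 4} concern kernels and images of algebraic maps of bundles. So they also
hold for algebraic sections after shrinking $U$.

\begin{lem}\label{lem high}
If $2a>r$, then $\alpha$ is exact after shrinking $U$.
\end{lem}

\begin{proof}
We have $n>g$, so $\gamma$ is a coboundary by Proposition \ref{prop koszul}. Thus we
may increase $a$ by subtracting an exact form. Repeat this until $a>r$.
\end{proof}

\subsection{Equations at infinity}

Let $a=\lfloor r/2\rfloor\geq1$, so that $n=g$ or $n=g-1$. Assume that $n\geq3$. By
Proposition \ref{prop koszul},
\[
\rho:=N_\infty\gamma(\xi_\infty^2)=\Delta\,h ,
\]
where $h$ is the coefficient of $t^{4g-2n}$ in $\bar R_\gamma(t)$. It is a polynomial in
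$n-2\geq1$ variables whose coefficients are regular functions on $\tilde U$.

\begin{prop}\label{prop eq}
For every variable $u$ and every $i=1,\dots,2g+1$, we have
\begin{equation}\label{main eq}
\big(\der_ih+\tfrac12\der_uh\big)\big|_{u=z_i}=0 .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem key}, it is enough to show that $e_id_i\rho=f_id_i\rho=0$. We treat
$e_i$; the proof for $f_i$ is the same. Put $X=X_\infty$. Then $\rho=N_\infty\gamma_X$ and
\begin{equation}\label{two terms}
e_id_i\rho=e_i(d_iN_\infty)\gamma_X+e_iN_\infty d_i\gamma_X .
\end{equation}
By \eqref{infty}, $d_iN_\infty$ is a multiple of $e_if_\infty+e_\infty f_i$. So the first
term is a multiple of $e_\infty N_i\gamma_X$. This is zero, since
$N_i\gamma_X\in\im N_\infty$ by \eqref{closed0}.

Again by \eqref{closed0},
\begin{equation}\label{kill}
e_i\,\fa\cdot\gamma_i=0 .
\end{equation}
Thus $e_iN_\infty$ kills $\gamma_{[\der_i,X]}=2z_i\gamma_i$. It also kills $\im N_i$ and
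$\im N_\infty$. By \eqref{closed1}, the second term in \eqref{two terms} equals
$e_iN_\infty d_X\gamma_i$. Differentiating the identity $e_iN_\infty\gamma_i=0$ along $X$
we get
\[
e_iN_\infty d_X\gamma_i=-(d_Xe_i)N_\infty\gamma_i-e_i(d_XN_\infty)\gamma_i .
\]
By Lemma \ref{lem weier}, $d_Xe_i$ is a combination of $e_i$ and $e_\infty$, and
$d_XN_\infty\in\fa$. Both terms vanish by \eqref{kill} and $e_\infty N_\infty=0$.
\end{proof}

\section{Proof of Theorem \ref{thm H1}}\label{sec 6}

We shrink $U$ whenever necessary, and assume that the Collino cycles are defined over
$U$. Part (iii) is Lemma \ref{lem high} with $a=r=1$.

\subsection{Even $r$}

Let $r=2a$ with $a=\lfloor g/2\rfloor$. Then $n=g\geq3$, and $\bar R_\gamma(t)$ is a scalar
polynomial of degree at most $2g$. The coefficient $h$ does not involve the variables
$u$, so \eqref{main eq} says that $h$ is a constant.

Put each of the Weierstrass points $z_1,\dots,z_{2g+1}$ at infinity in turn. We obtain
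$2g+1$ constants that depend linearly on $\alpha$. The $j$-th constant vanishes if and
only if $N_j\gamma(\xi_j^2)=0$, that is, $\bar R_\gamma(z_j)=0$.

Suppose that $\alpha$ takes values in the sum of the summands of \eqref{lef} other than
$\omega^a\wedge\cP^0$, and that all $2g+1$ constants vanish. Then $R_\gamma=0$. By
Proposition \ref{prop koszul} and Lemma \ref{lem omega}, $\alpha$ differs by an exact form
from a form with values in $F^{a+1}+\cO\omega^a$. Projecting away from $\omega^a$ and
applying Lemma \ref{lem high}, we see that $\alpha$ is exact. Hence any $2g+2$ classes of
such forms are linearly dependent. By Section \ref{sec hodge},
\[
\sum_{j=1}^{a}\dim F^{j+1}H^1(U,\cP^{2j})\leq 2g+1 .
\]

By Theorem \ref{thm LW}, the Collino classes contribute $2g+1$ to the term $j=1$. So
they span $F^2H^1(U,\cP^2)$, and the other terms are zero. The Collino classes are
rational. Now \eqref{half} proves part (ii), and part (i) for even $r$.

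\subsection{Odd $r$: vanishing at the Weierstrass points}

From now on $g\geq4$ and $3\leq r=2a+1\leq g$. Then $n=g-1\geq3$. By \eqref{half}, it
remains to show that a closed algebraic form $\alpha$ with values in the primitive part
of $F^a\wedge^r\cH$ is exact. In Lemmas \ref{lem h}--\ref{lem last} we do not assume
that $\alpha$ is primitive.

\begin{lem}\label{lem h}
We have $h=0$.
\end{lem}

\begin{proof}
The section $\rho$ is of degree four in $\xi_\infty$ and involves $g-3$ variables. By
Lemma \ref{lem deg}, $h$ is translation invariant of degree $-\frac92+2=-\frac52$.
Suppose that $h\ne0$. Choose a monomial in the variables $u$ of maximal degree $k$ that
occurs in $h$, and let $G$ be its coefficient. Then $G$ is a nonzero translation invariant
regular function of degree $-\frac52-k$. We get a contradiction by showing that $G$ is
constant.

For $k=0$ this is immediate from \eqref{main eq}. Let $k\geq1$, and let $u$ divide the
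monomial. Let $G_0$ be the coefficient of the monomial divided by $u$. Since $h$ has degree
at most one in $u$, equation \eqref{main eq} gives
\[
\der_iG_0+z_i\der_iG+\tfrac12G=0,\qquad i=1,\dots,2g+1 .
\]
Eliminate $G_0$ by cross-differentiation. The functions $Y_i=\der_iG$ satisfy
\begin{equation}\label{KZ}
\der_jY_i=\frac{Y_i-Y_j}{2(z_i-z_j)}\quad(i\ne j),\qquad\sum_iY_i=0 .
\end{equation}
These are the KZ equations of rank $2g$ with parameter $\kappa=2$. The map
\[
c\ \mapsto\ \Big(\int_c\frac{dx}{(x-z_i)w}\Big)_{i=1,\dots,2g+1}
\]
is an isomorphism from the local system $H_1(C,\C)$ to their local system of solutions.
This is a theorem of Varchenko, see \cite[Theorem 2.3]{BMV}. Our solution is single-valued on
$\tilde U$, and $H_1(C,\C)$ has no nonzero monodromy invariants. Hence all $Y_i$ vanish.
\end{proof}

The lemma applies with any Weierstrass point at infinity. So $\bar R_\gamma(t)$ has degree
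at most $2g+1$ and vanishes at $z_1,\dots,z_{2g+1}$. Therefore
\begin{equation}\label{shape}
R_\gamma(t)=\Psi(t)\,\Delta\,\prod_u(u-t)^2\,B,
\end{equation}
where $B$ does not depend on $t$, has degree at most one in each variable, and is symmetric
in the groups of $a-1$ and $b-1$ variables. The expressions \eqref{shape} form a bundle
$\mathcal R$ of rank $ab$ on $U$.

\subsection{Odd $r$: reduction to the common kernel}

\begin{lem}\label{lem gauge}
After subtracting an exact form from $\alpha$, the leading term $\gamma$ takes values in $K$.
\end{lem}

\begin{proof}
Let $F=\Delta A$ be an algebraic section of $K$ over $U$. Lift it to an algebraic section
$\tilde F$ of $F^a\wedge^r\cH$. Since $\theta F=0$, the exact form $\nabla\tilde F$ is again
of type \eqref{alpha}. Its leading term is $dF$ plus a coboundary. So $dF$ is a cocycle, and
$R_{dF}$ is an algebraic section of $\mathcal R$ by \eqref{shape}. The map
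\begin{equation}\label{sigma}
K\to\mathcal R,\qquad F\mapsto R_{dF},
\end{equation}
is $\cO$-linear, because $R$ vanishes on cocycles with values in $K$.

Suppose that $R_{dF}=0$. Then the symmetric polynomial $N(s)(dF)(t)$ is divisible by
$(s-t)^2$. Putting $t=z_i$, we see that $N(s)d_iF$ is divisible by $(s-z_i)^2$. On the other
hand, differentiate the identity $N(s)F=0$ and use \eqref{dxi}:
\[
N(s)d_iF=-\frac{q_i(s)}{2(s-z_i)}\big(e_if(s)+e(s)f_i\big)F
=\frac{q_i(s)}2\,\Delta|_{x_1=z_i,\,y_1=s}\cdot\delta A .
\]
The right side has a simple zero at $s=z_i$ unless $\delta A=0$. Hence $\delta A=0$, and by
Lemma \ref{lem omega} the kernel of \eqref{sigma} has rank at most $g$.

The ranks of $K$ and $\mathcal R$ are $ab+g$ and $ab$. So \eqref{sigma} is surjective after
shrinking $U$. Subtracting a suitable $\nabla\tilde F$ from $\alpha$, we get $R_\gamma=0$.
Now apply Proposition \ref{prop koszul}(ii).
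\end{proof}

\subsection{Odd $r$: end of the proof}

\begin{lem}\label{lem last}
Suppose that $\gamma$ takes values in $K$, and write $\gamma_j=\Delta A_j$. Then
$\delta A_j=0$ for $j=1,\dots,2g+1$.
\end{lem}

\begin{proof}
Let $i\ne j$. By \eqref{closed1}, $d_i\gamma_j-d_j\gamma_i\in I(z_i)+I(z_j)$. So it vanishes
at $u=z_i$, $v=z_j$ for any two distinct variables $u,v$. Put $G=\der_iA_j-\der_jA_i$.
Lemma \ref{lem key} gives
\begin{equation}\label{uv}
\big(2G+\der_uA_j-\der_vA_i\big)\big|_{u=z_i,\,v=z_j}=0 .
\end{equation}

Let $v$ be one of the $g-3\geq1$ variables other than $x_1,y_1$. Write \eqref{uv} for $u=x_1$
and for $u=y_1$, put $x_1=y_1=z_i$, and subtract. By \eqref{delta}, we get
$\delta A_j|_{v=z_j}=0$. Hence
\[
\delta A_j=c_j\Pi_j,\qquad \Pi_j=\prod_{v\ne x_1,y_1}(v-z_j),
\]
for some functions $c_j$.

Next write \eqref{uv} for $(u,v)=(x_1,y_1)$ and for $(u,v)=(y_1,x_1)$, and subtract. We get
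\[
2(z_i-z_j)\,\delta G+\delta A_j+\delta A_i=0,
\qquad\text{where}\qquad
\delta G=(\der_ic_j)\Pi_j-(\der_jc_i)\Pi_i .
\]
The polynomials $\Pi_i,\Pi_j$ are linearly independent. Therefore
$2(z_i-z_j)\der_ic_j+c_j=0$. Summing over the $2g$ indices $i\ne j$ we obtain
\begin{equation}\label{euler}
\sum_i(z_i-z_j)\der_ic_j=-g\,c_j .
\end{equation}

The form $\gamma$ is pulled back from $U$, and $\der_j$ is translation invariant of degree
$-1$. By Lemma \ref{lem deg}, $A_j$ is translation invariant of degree $-\frac32$. So $c_j$
is translation invariant of degree $-\frac32-1-(g-3)=\frac12-g$. Thus the left side of
\eqref{euler} equals $(\frac12-g)c_j$, and $c_j=0$.
\end{proof}

Now let $\alpha$ be primitive. By Lemmas \ref{lem gauge}, \ref{lem last}, and
\ref{lem omega}, it differs by an exact form from a form with values in
$F^{a+1}+\omega^a\wedge\cH$. Since $a\geq1$, projection to the primitive part kills
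$\omega^a\wedge\cH$. The projection is flat and preserves the Hodge filtration. So $\alpha$
differs by an exact form from a form with values in $F^{a+1}$, and it is exact by Lemma
\ref{lem high}. This proves part (i) for odd $r$, and Theorem \ref{thm H1} follows. \qed

\end{document}
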